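\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\T{{\mathcal T}}
\newcommand\EE{{\mathcal E}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\aut{\operatorname{\mathsf{Aut}}}
\newcommand\out{\operatorname{\mathsf{Out}}}
\newcommand\alt{\operatorname{\mathsf{Alt}}}
\newcommand\fsym{\operatorname{\mathsf{FSym}}}
\newcommand\stab{\operatorname{\mathsf{Stab}}}

\begin{document}
\title[The Isomorphism Relation]{The Isomorphism Relation on
  Residually Finite Groups and on Complete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Isomorphisms between groups with a branching structure are induced
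  by isometries of the trees on which they act. Bartholdi and Sidki
  exploited this to compute automorphism towers. We use it to
  determine the Borel complexity of two classification problems for
  finitely generated groups.

  We show that an equivalence relation reduces to isomorphism of
  finitely generated residually finite groups if and only if it
  reduces to the orbit relation of a countable group on the boundary
  of a locally finite rooted tree. These groups are therefore strictly
  easier to classify than arbitrary finitely generated groups. The
  full complexity is already attained by just-infinite branch groups
  with one fixed profinite completion.

  In contrast, isomorphism of finitely generated complete groups is a
  universal countable Borel equivalence relation. This settles a
  problem of S.~Thomas, who had shown that it is not smooth.
\end{abstract}
\maketitle

\section{Introduction}
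To classify a family of groups is to attach invariants to its members,
in an explicit manner, so that two groups receive equivalent
invariants exactly when they are isomorphic. The difficulty of the
classification is measured by the kind of invariants that it
requires. This is made precise as follows:
\begin{defn}
  Let $\EE,\EE'$ be equivalence relations on standard Borel spaces
  $Z,Z'$. We say that $\EE$ \emph{reduces} to $\EE'$ if there is a
  Borel map $f:Z\to Z'$ such that
  \[x\mathrel\EE y\iff f(x)\mathrel{\EE'}f(y).\]
  The relation $\EE$ is \emph{smooth} if it reduces to equality of
  real numbers. A Borel equivalence relation is \emph{countable} if
  its classes are, and it is then \emph{universal} if every countable
  Borel equivalence relation reduces to it.
\end{defn}

Finitely generated groups, marked by a generating tuple, form a
standard Borel space: the disjoint union over $d\ge1$ of the spaces of
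normal subgroups of the free group $F_d$. Isomorphism is a countable
Borel equivalence relation on it, and S.~Thomas and B.~Veli\v ckovi\'c
proved in~\cite{thomas-v} that it is universal. By a reduction to
isomorphism of groups in a given class we mean a reduction to this
relation which takes its values in that class.

Our main concern is the same problem for residually finite groups.
Such a group has an obvious invariant, its profinite completion, and
isomorphism of finitely generated profinite groups is
smooth~\cite{nies}. The question is how much remains to be classified
once the completion is known. The answer is given by rooted trees:
\begin{defn}
  An equivalence relation on a standard Borel space is
  \emph{essentially profinite} if it reduces to the orbit relation of
  a countable group of isometries of a locally finite rooted tree,
  acting on the boundary of that tree.
\end{defn}

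Let $W$ be the inverse limit of the permutational wreath products
\[\alt(2n+5)\wr\cdots\wr\alt(7)\wr\alt(5).\]
Our first result is the following (see Sections~\ref{sec:trees}
to~\ref{sec:rf}):
\begin{thm}\label{thm:mainR}
  For an equivalence relation $\EE$ on a standard Borel space, the
  following are equivalent:
  \begin{enumerate}
  \item $\EE$ is essentially profinite;
  \item $\EE$ reduces to isomorphism of finitely generated residually
    finite groups;
  \item $\EE$ reduces to isomorphism of finitely generated
    just-infinite branch groups whose profinite completion is $W$.
  \end{enumerate}
\end{thm}

Thus isomorphism of finitely generated residually finite groups is the
most complicated of all essentially profinite relations. Recall that a
countable Borel equivalence relation is \emph{treeable} if its classes
are the components of an acyclic Borel graph; smooth and hyperfinite
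relations are treeable.
\begin{cor}
  Isomorphism of finitely generated residually finite groups is
  neither universal nor treeable.
\end{cor}
\begin{proof}
  The first claim follows from Theorem~\ref{thm:mainR} and
  Theorem~\ref{thm:hjorth} below. For the second, $SL_3(\Z)$ acts on
  the tree of cosets of its principal congruence subgroups of level
  $2^n$, whose boundary is $SL_3(\Z_2)$. The action on the boundary is
  free and ergodic, and preserves Haar measure. Since $SL_3(\Z)$ is an
  infinite Kazhdan group, the orbit relation is not
  treeable~\cite{adams-s}. Finally, a countable Borel equivalence
  relation which reduces to a treeable one is treeable~\cite{jkl}.
\end{proof}

Consider next the \emph{complete} groups, i.e.\ those with trivial
center and no outer automorphism. S.~Thomas raised
in~\cite{thomas:complete} the problem of determining the complexity of
their isomorphism relation, and proved that it is not smooth. Our
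second result solves this problem (see Section~\ref{sec:complete}):
\begin{thm}\label{thm:mainC}
  Isomorphism of finitely generated complete groups is a universal
  countable Borel equivalence relation.
\end{thm}

The lower bounds in both theorems adapt the method by which
L.~Bartholdi and S.~Sidki computed automorphism towers
in~\cite{bartholdi-s}. An abstract isomorphism is first realized as
conjugation by a map of the underlying tree or set. Finite generation
then forces this map to have a simple form outside a bounded region,
where it can be determined. We apply the method to isomorphisms within
a family of groups, designed so that the maps which survive are those
of a prescribed group action.

\section{The isomorphism relation}
We refer to~\cite{jkl} for the theory of countable Borel equivalence
relations, and collect here the earlier results closest to ours.

C.~Champetier showed in~\cite{champetier} that isomorphism of finitely
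generated groups is not smooth; its exact complexity is given
by~\cite{thomas-v}. For smaller classes, S.~Thomas used topological
full groups of minimal subshifts to prove non-smoothness for simple
amenable groups~\cite{thomas:ji}, and later for complete
groups~\cite{thomas:complete}. He conjectured in~\cite{thomas:ji} that
isomorphism of simple amenable groups is universal; we do not decide
that conjecture.

For residually finite groups, L.~Pyber constructed in~\cite{pyber}
continuously many non-isomorphic finitely generated groups with the
same profinite completion. V.~Nekrashevych then studied a family of
groups acting on the binary tree and indexed by binary sequences. Two
of them are isomorphic precisely when the sequences are
cofinal~\cite{nekrashevych:cantor}, and uncountably many of them share
their completion~\cite{nekrashevych:genus}. In particular, isomorphism
of residually finite groups is not smooth. We know of no better lower
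bound in the literature, and of no non-trivial upper bound.

The standard universal relation is the orbit relation of the shift
action of $F_2$ on $\{0,1\}^{F_2}$; see~\cite{djk}. It is separated
from actions on trees by a result of G.~Hjorth. A Borel action of a
countable group is \emph{modular} if some refining sequence of
countable Borel partitions separates points, and the group permutes
the cells of each partition.
\begin{thm}[\cite{hjorth}]\label{thm:hjorth}
  The orbit relation of $F_2$ on $\{0,1\}^{F_2}$ does not reduce to
  the orbit relation of a modular action. In particular, it is not
  essentially profinite.
\end{thm}

\subsection{Structure of the paper}
In Section~\ref{sec:trees} we prove the upper bound in
Theorem~\ref{thm:mainR}, and show that one acting group suffices for
all essentially profinite relations. We also prove two lemmas used for
both main theorems.

In Section~\ref{sec:layer} we attach a branch group to a sequence of
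finite-index subgroups of a perfect group, and study the isomorphisms
between such groups. In Section~\ref{sec:rf} we choose the perfect
group and the sequences so as to encode an arbitrary action on a
rooted tree.

Section~\ref{sec:complete} treats complete groups.

\subsection{Notation}
Groups act on the right. We write $g^h=h^{-1}gh$ and
$[g,h]=g^{-1}g^h$, and identify a centerless group with its group of
inner automorphisms. If $G$ is finitely generated, $G^{[n]}$ denotes
the intersection of its subgroups of index at most $n$; it is
characteristic and has finite index. The ring of $2$-adic integers is
$\Z_2$, and $A$ always denotes $\alt(5)$.

\section{Groups acting on trees}\label{sec:trees}
A locally finite rooted tree $\T$ is given by its finite \emph{levels}
$V_0,V_1,\dots$, the first of which is a point, and by maps
$V_{n+1}\to V_n$. Its \emph{boundary} is $\partial\T=\varprojlim V_n$,
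and the vertex of level $n$ on a ray $x\in\partial\T$ is written
$x_n$. Root-preserving automorphisms of $\T$ are called
\emph{isometries}.

For a group $G$ of isometries, $\stab_G(n)$ is the kernel of the
action on $V_n$. The \emph{rigid stabilizer} of a vertex consists of
the elements which act trivially outside the subtree below it. The
group $G$ is \emph{branch} if it is transitive on each level, and the
rigid stabilizers of the vertices of each level generate a subgroup of
finite index. It is \emph{just-infinite} if it is infinite and its
non-trivial normal subgroups have finite index.

\subsection{Essentially profinite relations}
The description of isomorphism by Nielsen transformations in the next
proof is standard; see~\cite{champetier,thomas-v}.
\begin{prop}\label{prop:upper}
  Isomorphism of finitely generated residually finite groups is
  essentially profinite.
\end{prop}
\begin{proof}
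  Fix $d\ge1$ and set $F=F_{2d}$. Consider the tree whose $n$th level
  is the set of normal subgroups of $F$ containing $F^{[n+1]}$, the
  map to the previous level being $M\mapsto MF^{[n]}$. The group
  $\aut(F)$ acts on it by isometries. A normal subgroup $N$ of $F$
  defines the ray $(NF^{[n+1]})_{n\ge0}$, in a Borel and equivariant
  manner. The quotient $F/N$ is residually finite if and only if
  $N=\bigcap_nNF^{[n]}$. This is a Borel condition, and when it holds
  the ray determines $N$.

  Given a marked residually finite group $G$, let $d\ge1$ be minimal
  such that $G$ is $d$-generated. Let $\mathbf g$ be the first
  generating $d$-tuple, in a fixed enumeration of tuples of words, and
  let $N_G$ be the kernel of the map $F_{2d}\to G$ which sends the
  basis to $(\mathbf g,\mathbf 1)$. The map $G\mapsto(d,N_G)$ is
  Borel. Any two generating $d$-tuples $\mathbf g,\mathbf h$ of a
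  group are linked by the Nielsen transformations
  \[(\mathbf g,\mathbf 1)\to(\mathbf g,\mathbf h)\to(\mathbf
  1,\mathbf h)\to(\mathbf h,\mathbf 1).\]
  Hence $G\cong H$ if and only if they have the same $d$ and $N_G,N_H$
  lie in one orbit of $\aut(F_{2d})$.

  It remains to attach the tree constructed for $d$ to the $d$th
  vertex of a ray, and to let the countable group
  $\bigoplus_d\aut(F_{2d})$ act on the result.
\end{proof}

\begin{lem}\label{lem:onegroup}
  Let $\Gamma$ be a group with a finite-index subgroup that maps onto
  $F_2$. Then every essentially profinite relation reduces to the
  orbit relation of $\Gamma$ on the boundary of some locally finite
  rooted tree.
\end{lem}
\begin{proof}
  Let $\Delta$ be a countable group of isometries of $\T$, and let
  $\overline\Delta$ be its closure in the profinite group of all
  isometries. Then $\overline\Delta\times\Z_2$ is a Cantor set, with
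  the countable dense subset $\Delta\times\Z$. Any two countable dense
  subsets of Cantor sets correspond under a homeomorphism, so there is
  a continuous map $\beta:\Z_2\to\overline\Delta$ with
  $\beta(\Z)=\Delta$.

  Let $F_2=\langle a,b\rangle$ act on $Y=\partial\T\times\Z_2$ by
  \[(x,k)^a=(x,k+1),\qquad(x,k)^b=(x^{\beta(k)},k).\]
  The orbit of $(x,0)$ is $x^\Delta\times\Z$, so $x\mapsto(x,0)$ is a
  reduction. Choose $m_1<m_2<\cdots$ such that the action of
  $\beta(k)$ on $V_n$ depends only on $k$ modulo $2^{m_n}$. Then $Y$
  is the inverse limit of the finite $F_2$-sets
  $Y_n=V_n\times\Z/2^{m_n}$.

  Let now $\Gamma_0\le\Gamma$ have finite index and map onto $F_2$.
  The induced $\Gamma$-space $Y\times_{\Gamma_0}\Gamma$ is the inverse
  limit of the finite $\Gamma$-sets $Y_n\times_{\Gamma_0}\Gamma$, and
  $y\mapsto[y,1]$ is a reduction.
\end{proof}

\subsection{Two lemmas}
Call a non-trivial centerless group \emph{prime} if any two of its
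non-trivial normal subgroups intersect non-trivially. The first lemma
is a form of the Krull--Remak--Schmidt theorem.
\begin{lem}\label{lem:remak}
  If $H_1\times\dots\times H_k=H'_1\times\dots\times H'_\ell$ are two
  decompositions of a group into prime factors, then they have the
  same factors.
\end{lem}
\begin{proof}
  Each $H_i$ fails to commute with some $H'_j$, and then $H_i\cap
  H'_j\ne1$. Since $H_i$ is prime, this happens for only one $j$. Thus
  $H_i$ centralizes the other factors of the second decomposition, and
  $H_i\le H'_j$. By symmetry $H'_j\le H_i$.
\end{proof}

The second lemma replaces finite sets by subgroups.
\begin{lem}\label{lem:code}
  Let $\Gamma$ be a group with no non-trivial finite normal subgroup,
  and let $N\triangleleft\Gamma$ have finite index and be free of
  finite rank $r\ge2$. Then
  \begin{enumerate}
  \item there is an injective map $S\mapsto K(S)$, from the subsets of
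    $\Gamma/N$ to the finite-index subgroups of $N$, with
    $K(S\gamma)=K(S)^\gamma$ for all $\gamma\in\Gamma$;
  \item some finite-index subgroup of $N$ is its own normalizer in
    $\Gamma$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The centralizer of $N$ is normal and meets $N$ trivially, so it is
  finite and hence trivial. Therefore $\Gamma/N$ embeds in $\out(N)$.
  The kernel of $\out(N)\to GL_r(\Z)$ is
  torsion-free~\cite{baumslag-t}, so $\Gamma/N$ acts faithfully on
  $\operatorname{Hom}(N,\Z)\cong\Z^r$, by $\chi^\gamma(g)=\chi(\gamma
  g\gamma^{-1})$. Since $\Z^r$ is not a finite union of subgroups of
  smaller rank, some non-zero $\chi$ has trivial stabilizer in
  $\Gamma/N$. Dividing by an integer, we may assume that $\chi$ is
  onto. Choose an odd prime $p$ so large that the $\chi^\gamma$, for
  $\gamma\in\Gamma/N$, remain distinct modulo $p-1$.

  There is a basis of $N$ on which $\chi$ takes the values
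  $1,0,\dots,0$. Define an epimorphism
  $\pi:N\to\F_p\rtimes\F_p^\times$ by sending the first basis element
  to a generator $\zeta$ of $\F_p^\times$, and the others to a
  generator of $\F_p$. Set $M=\ker\pi$ and
  \[K(S)=N\cap\bigcap_{\gamma\in S}M^\gamma.\]
  This map is equivariant. The Sylow $p$-subgroup of $N/M^\gamma$ is a
  one-dimensional $\F_pN$-module, with character
  $g\mapsto\zeta^{\chi^\gamma(g)}$. The Sylow $p$-subgroup of $N/K(S)$
  is a submodule of the direct sum of these modules over $\gamma\in
  S$, and it projects onto each summand. Its composition factors
  therefore determine $S$, which proves~(1).

  For~(2), take $K=\pi^{-1}(\F_p^\times)$. An element $\gamma$
  normalizing $K$ also normalizes the intersection of the
  $N$-conjugates of $K$, which is $M$. By~(1) we have $\gamma\in N$.
  Since $\F_p^\times$ is its own normalizer in
  $\F_p\rtimes\F_p^\times$, we conclude that $\gamma\in K$.
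\end{proof}

\section{Layered groups}\label{sec:layer}
The groups of this section are spinal groups with alternating rooted
part, of the kind introduced by P.~M.~Neumann~\cite{neumann} and
D.~Segal~\cite{segal}. Lemmas~\ref{lem:layered} and~\ref{lem:normal}
follow their arguments.

For $n\ge0$ let $X_n=\{0,1,\dots,2n+4\}$. Let $\T_n$ be the tree of
finite words whose successive letters lie in $X_n,X_{n+1},\dots$; the
group $\alt(X_n)$ acts on $\T_n$ by permuting the first letter. We use
the notation of~\cite{bartholdi-s}. The \emph{state} $g@v$ of an
isometry $g$ at a vertex $v$ is defined by $(vw)^g=v^gw^{g@v}$, so
that
\begin{equation}\label{eq:state}
  (gh)@v=(g@v)(h@v^g).
\end{equation}
The isometry which acts as $g$ below $v$, and trivially elsewhere, is
written $v*g$. An isometry fixing the first level is written as the
tuple of its states on that level.

Fix a non-trivial finitely generated perfect group $D$. Let $E$ be the
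free product of four copies of $A$, and set $U=D\times E$.
\begin{lem}\label{lem:E}
  For every $m\ge4$ there is an epimorphism
  $\varepsilon^{(m)}:E\to\alt\{0,\dots,m\}$.
\end{lem}
\begin{proof}
  Consider the blocks $I_j=\{4j,\dots,4j+4\}$ contained in
  $\{0,\dots,m\}$. Let the first copy of $A$ act naturally on $I_0$,
  the second simultaneously on all $I_j$ with $j$ odd, the third
  simultaneously on all $I_j$ with $j$ even, and the fourth on the
  last five points.

  Suppose that the image contains $\alt(J)$, where
  $J=I_0\cup\dots\cup I_{j-1}$. Among the second and third copies, the
  one which acts on $I_j$ preserves $J\setminus\{4j\}$. It conjugates
  the $3$-cycle $(0,1,4j)$ to $3$-cycles through two points of $J$ and
  an arbitrary point of $I_j$. The image therefore contains
  $\alt(J\cup I_j)$. By induction it contains the alternating group on
  the union of the blocks, and the fourth copy takes care of the
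  remaining points.
\end{proof}

\begin{defn}
  A \emph{defining sequence} is a sequence $L=(L_n)_{n\ge1}$ of
  subgroups of $D$, with $[D:L_n]\le n$, such that each non-trivial
  element of $D$ acts non-trivially on $L_n\backslash D$ for
  infinitely many $n$.
\end{defn}

Given $L$, set $m_n=2n+5-[D:L_n]$, so that $m_n\ge n+5$. Order the
cosets of $L_n$ by their first element in a fixed enumeration of $D$
which starts with $1$. This identifies $L_n\backslash D$ with
$\{m_n,\dots,2n+4\}$, the trivial coset being $m_n$. We obtain an
action $\rho_n$ of $D$ on $X_n$, by even permutations since $D$ is
perfect. We also have the action $\varepsilon_n=\varepsilon^{(m_n)}$
of $E$ on $X_n$. The two images together generate all $3$-cycles
$(0,1,y)$, whence
\begin{equation}\label{eq:generate}
  \langle\rho_n(D),\varepsilon_n(E)\rangle=\alt(X_n).
\end{equation}

For $u=(d,e)\in U$ define isometries $u_n$ of $\T_n$ recursively by
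\[u_n=(u_{n+1},\rho_{n+1}(d),\varepsilon_{n+1}(e),1,\dots,1).\]
The map $u\mapsto u_n$ is a homomorphism, and it is injective on $D$.
Write $U_n$ and $D_n$ for the images of $U$ and $D$, and set
\[G_n=\langle\alt(X_n),U_n\rangle,\qquad G(L)=G_0.\]
All these groups are finitely generated and perfect.

\begin{lem}\label{lem:layered}
  The groups $G_n$ are layered, in the sense that
  $G_n=G_{n+1}\wr\alt(X_n)$ for all $n\ge0$.
\end{lem}
\begin{proof}
  The inclusion of $G_n$ in the wreath product is clear. Conversely,
  let $\sigma=(1,3)(2,4)\in\alt(X_n)$. For $u,w\in U$ we have
  $[u_n,w_n^\sigma]=0*[u,w]_{n+1}$. Since $U$ is perfect, $G_n$
  contains $0*U_{n+1}$. It then contains $1*\rho_{n+1}(D)$ and
  $2*\varepsilon_{n+1}(E)$. Conjugating by $\alt(X_n)$ and
  using~\eqref{eq:generate}, we find $x*G_{n+1}\le G_n$ for all $x\in
  X_n$.
\end{proof}

In particular, for $G=G(L)$ we have
\begin{equation}\label{eq:stab}
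  \stab_G(n)=\prod_{|v|=n}v*G_n.
\end{equation}

\begin{lem}\label{lem:normal}
  The non-trivial normal subgroups of each $G_m$ are its level
  stabilizers. Consequently each $G_m$ is prime, and $G(L)$ is a
  just-infinite branch group with profinite completion $W$.
\end{lem}
\begin{proof}
  The argument is the same for all $m$, so we give it for $G=G_0$. Let
  $1\ne M\triangleleft G$, and let $n$ be maximal with
  $M\le\stab_G(n)$. Some $g\in M$ moves a vertex $v$ of level $n+1$.
  For $h,k\in v*G_{n+1}$, the element $h^g$ is supported below $v^g$,
  so
  \[[h^{-1},k]=[[h,g],k]\in M.\]
  As $G_{n+1}$ is perfect, $M$ contains $v*G_{n+1}$, and therefore
  $\stab_G(n+1)$. The quotient $\stab_G(n)/\stab_G(n+1)$ is a direct
  power of the non-abelian simple group $\alt(X_n)$, whose factors are
  permuted transitively by $G$. Hence $M=\stab_G(n)$. The other
  assertions follow, using Lemma~\ref{lem:layered}.
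\end{proof}

\subsection{Isomorphisms and isometries}
Let $L'$ be a second defining sequence; the objects attached to it are
marked with a prime. The next lemma is an instance of the rigidity
discovered by Y.~Lavreniuk and V.~Nekrashevych~\cite{lavreniuk-n}. In
our setting it has a short proof.
\begin{lem}\label{lem:rigid}
  Every isomorphism $\theta:G(L)\to G(L')$ is conjugation by an
  isometry of $\T_0$.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:normal}, $\theta$ maps the $n$th level stabilizer
  onto the $n$th level stabilizer. By Lemma~\ref{lem:remak} it
  respects the decompositions~\eqref{eq:stab}. There is thus a
  permutation $\phi$ of each level such that
  $(v*G_n)^\theta=v^\phi*G'_n$. Since $\theta$ preserves inclusions,
  $\phi$ is an isometry. Applying $\theta$ to $(v*G_n)^g=v^g*G_n$
  gives $v^{\phi g^\theta}=v^{g\phi}$, i.e.\ $g^\theta=g^\phi$.
\end{proof}

We also need a contraction property. Call a ray \emph{null} if almost
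all its letters are $0$.
\begin{lem}\label{lem:contract}
  For every $g\in G(L)$ and every ray $x$ there is $u\in U$ such that
  $g@x_n=u_n$ for all large $n$. If $x$ is not null, we may take
  $u=1$.
\end{lem}
\begin{proof}
  The states of an element of $\alt(X_0)\cup U_0$ along a ray are
  eventually trivial, except that $u_0@0^n=u_n$. These elements change
  only finitely many letters of each ray, so they preserve the set of
  null rays. The general case follows from~\eqref{eq:state}.
\end{proof}

\begin{thm}\label{thm:iso}
  Let $L,L'$ be defining sequences.
  \begin{enumerate}
  \item If there is $\alpha\in\aut(D)$ with $L'_n=L_n^\alpha$ for all
    $n$, then $G(L)\cong G(L')$.
  \item If $G(L)\cong G(L')$, then there is $\alpha\in\aut(D)$ such
    that $L'_n$ is conjugate in $D$ to $L_n^\alpha$ for all large $n$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) We have $m_n=m'_n$, and so $\varepsilon_n=\varepsilon'_n$. The
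  bijection $L_nd\mapsto L'_nd^\alpha$ defines a permutation $\pi_n$
  of $X_n$ which fixes $0,\dots,m_n$. It centralizes
  $\varepsilon_n(E)$, and conjugates $\rho_n(d)$ to
  $\rho'_n(d^\alpha)$. Set $\pi_0=1$, and let $\phi$ be the isometry
  of $\T_0$ which applies $\pi_0,\pi_1,\dots$ to the successive
  letters of a word. Then $\phi$ centralizes $\alt(X_0)$ and
  conjugates $(d,e)_0$ to $(d^\alpha,e)'_0$.

  (2) By Lemma~\ref{lem:rigid} there is an isometry $\phi$ with
  $G(L)^\phi=G(L')$. Let $\xi$ be the ray $000\cdots$, and take $1\ne
  d\in D$. The element $d_0^\phi$ fixes $\xi^\phi$, and all its states
  along that ray are non-trivial. By Lemma~\ref{lem:contract},
  $\xi^\phi$ is null. By Lemma~\ref{lem:layered}, $G(L')$ is
  transitive on null rays, so we may assume that $\phi$ fixes $\xi$.

  For $u\in U$ we then have $(u_0^\phi)@0^n=(u_n)^{\phi@0^n}$, and by
  Lemma~\ref{lem:contract} this lies in $U'_n$ for all large $n$.
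  Apply this to a finite generating set of $U$, and do the same for
  $\phi^{-1}$. We obtain an $n$ such that $\psi=\phi@0^n$ conjugates
  $U_n$ onto $U'_n$.

  The isometry $\psi$ of $\T_n$ fixes every vertex $0^j$. Set
  $\ell=n+j+1$. On the vertices two levels below $0^j$, the group
  $U_n$ has at most two non-trivial orbits. One lies below $0^j2$ and
  has more than $\ell$ points. The other, present if $L_\ell\ne D$,
  lies below $0^j1$ and has at most $\ell$ points. The same holds for
  $U'_n$, so $\psi$ fixes $0^j2$.

  Now $D_n$ consists of those elements of $U_n$ which act trivially
  below all the vertices $0^j2$. Hence $\psi$ conjugates $D_n$ onto
  $D'_n$, and this defines $\alpha\in\aut(D)$. Finally, for each
  $\ell>n$, either $L_\ell=L'_\ell=D$, or $\psi$ restricts to a
  bijection $f:L_\ell\backslash D\to L'_\ell\backslash D$ between the
  smaller orbits, with $f(y^d)=f(y)^{d^\alpha}$. Comparing point
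  stabilizers finishes the proof.
\end{proof}

\section{Residually finite groups}\label{sec:rf}
We now choose $D$ so that the two parts of Theorem~\ref{thm:iso}
match on a large enough family of sequences. We need the classical
description of the automorphisms of a free product with two factors.
\begin{lem}\label{lem:kurosh}
  Let $P_1,P_2$ be non-trivial, freely indecomposable, and not
  infinite cyclic. Then every automorphism of the free product
  $P_1*P_2$ is the product of one which permutes $\{P_1,P_2\}$ and an
  inner automorphism.
\end{lem}
\begin{proof}
  By Kurosh's theorem, the vertex stabilizers of the Bass--Serre tree
  are the maximal subgroups among those which are freely
  indecomposable and not infinite cyclic. An automorphism therefore
  maps $P_1,P_2$ to the stabilizers of two distinct vertices. Let $I$
  be the segment joining them. Edge stabilizers are trivial, so a
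  non-empty reduced word in these two subgroups moves $I$ to a segment
  sharing no edge with $I$. Since the two subgroups generate an
  edge-transitive group, $I$ is a single edge, and the claim follows.
\end{proof}

\subsection{The group $D$}
Set $P=A*A$ and $\Gamma=\aut(P)$. The group $P$ has no non-trivial
finite normal subgroup, and the kernel of $P\to A\times A$ is a
non-abelian free group of finite rank. By Lemma~\ref{lem:kurosh}, $P$
has finite index in $\Gamma$. A finite normal subgroup of $\Gamma$
meets $P$ trivially, hence centralizes $P$, and is trivial. Thus
Lemmas~\ref{lem:onegroup} and~\ref{lem:code} apply to $\Gamma$.

Let $B,C$ be two more copies of $A$, and set
\[D=(P\times B)*C.\]
This group is finitely generated and perfect. It is residually finite,
because free products of residually finite groups
are~\cite{gruenberg}. We let $\Gamma$ act on $D$, trivially on $B$ and
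$C$.

For a proper finite-index subgroup $K$ of $P$, define a transitive
$D$-set $Y(K)$ by adding four points to $K\backslash P$. The group $P$
acts on the cosets and fixes the new points, $B$ acts trivially, and
$C$ acts naturally on the set formed by the coset $K$ and the four new
points. Let $\widetilde K\le D$ be the stabilizer of the coset $K$.

\begin{lem}\label{lem:tilde}
  We have $\widetilde{K^\gamma}=\widetilde K^\gamma$ for all
  $\gamma\in\Gamma$. Conversely, for every $\alpha\in\aut(D)$ there is
  $\gamma\in\Gamma$ with the following property: whenever
  $\widetilde{K'}$ is conjugate to $\widetilde K^\alpha$, we have
  $K'=K^\gamma$.
\end{lem}
\begin{proof}
  The first assertion is immediate from the construction. For the
  second, Lemma~\ref{lem:kurosh} allows us to assume that $\alpha$
  preserves $P\times B$ and $C$. It then preserves $B$, the largest
  finite normal subgroup of $P\times B$, and also $P$, the centralizer
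  of $B$ in $P\times B$. Let $\gamma$ be its restriction to $P$.

  If $\widetilde{K'}$ is conjugate to $\widetilde K^\alpha$, there is
  a bijection $f:Y(K)\to Y(K')$ with $f(y^d)=f(y)^{d^\alpha}$. The
  coset $K$ is the only point of $Y(K)$ which is fixed neither by $P$
  nor by $C$, so $f$ maps it to the coset $K'$. Taking stabilizers in
  $P$ gives $K^\gamma=K'$.
\end{proof}

\subsection{The reduction}
\begin{proof}[Proof of Theorem~\ref{thm:mainR}]
  Groups of isometries of locally finite rooted trees are residually
  finite, so (3) implies~(2). By Proposition~\ref{prop:upper}, (2)
  implies~(1).

  Assume~(1). By Lemma~\ref{lem:onegroup} we may suppose that $\EE$ is
  the orbit relation of $\Gamma$ on the boundary of a tree $\T$, with
  levels $V_j$. For each $j$ choose a free subgroup $N_j<P$ which is
  normal and of finite index in $\Gamma$, and acts trivially on $V_j$.
  Let $S\mapsto K_j(S)$ be the map given by Lemma~\ref{lem:code} for
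  $N_j$. For $v\in V_j$ and $x\in\partial\T$, set
  \[K_v(x)=K_j\big(\{\gamma\in\Gamma/N_j: v^\gamma=x_j\}\big).\]
  This is a proper finite-index subgroup of $P$. It depends only on
  $x_j$, and it satisfies $K_v(x^\gamma)=K_v(x)^\gamma$. Since $K_j$
  is injective, $K_v(x)$ determines whether $x_j=v$. The family
  $(K_v(x))_v$ therefore determines $x$.

  Let $M_1,M_2,\dots$ be a list of all the functions
  $x\mapsto\widetilde{K_v(x)}$, together with the constant functions
  $x\mapsto D^{[k]}$ for $k\ge1$. Each $M_i$ is locally constant and
  $\Gamma$-equivariant, and the index of its values in $D$ is bounded
  by some $b_i$. Choose pairwise disjoint infinite sets of integers
  $J_i$ with $\min J_i\ge b_i$, and set
  \[L_n(x)=\begin{cases}M_i(x)&\text{ if }n\in J_i,\\
    D&\text{ if $n$ lies in no }J_i.\end{cases}\]
  Every $D^{[k]}$ occurs infinitely often and $D$ is residually
  finite, so $L(x)$ is a defining sequence. By Lemma~\ref{lem:normal},
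  $G(L(x))$ belongs to the class in~(3).

  Mark $G(L(x))$ by fixed generating tuples of $\alt(X_0)$ and $U$.
  The action of a given word on a given level of $\T_0$ is a locally
  constant function of $x$, so the map $x\mapsto G(L(x))$ is Borel.

  If $y=x^\gamma$, then $L_n(y)=L_n(x)^\gamma$ for all $n$, and
  $G(L(x))\cong G(L(y))$ by Theorem~\ref{thm:iso}(1). Conversely,
  suppose that these groups are isomorphic. Let $\alpha$ be given by
  Theorem~\ref{thm:iso}(2), and $\gamma$ by Lemma~\ref{lem:tilde}.
  Since each $J_i$ is infinite, $M_i(y)$ is conjugate to
  $M_i(x)^\alpha$ for every $i$. Therefore
  \[K_v(y)=K_v(x)^\gamma=K_v(x^\gamma)\]
  for every vertex $v$, and $y=x^\gamma$.
\end{proof}

\section{Complete groups}\label{sec:complete}
In the previous section, the stabilizer of a ray $x$ acts on $G(L(x))$
by automorphisms which need not be inner. To obtain complete groups we
include the acting group in the group to be classified, and we replace
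the tree by an infinite set on which all finitary permutations are
available.

The acting group is
\[\Lambda=\aut(F_2)\times\aut(F_3).\]
\begin{lem}\label{lem:Lambda}
  The group $\Lambda$ is finitely generated and complete, and it has
  no non-trivial torsion normal subgroup.
\end{lem}
\begin{proof}
  For finite $n\ge2$ the group $\aut(F_n)$ is finitely generated, and
  it is complete by a theorem of J.~Dyer and
  E.~Formanek~\cite{dyer-f}. Each of its non-trivial normal subgroups
  meets $F_n$ non-trivially, because $F_n$ has trivial centralizer.
  Hence it is prime, and has no non-trivial torsion normal subgroup.

  The two factors of $\Lambda$ are not isomorphic: the second contains
  $(\Z/2)^3$, while the finite subgroups of the first embed in
  $GL_2(\Z)$. By Lemma~\ref{lem:remak}, every automorphism of
  $\Lambda$ preserves both factors, and is therefore inner.
\end{proof}

\subsection{Actions with distinct stabilizers}
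Call an action \emph{separated} if distinct points have distinct
stabilizers. The following lemma uses the familiar device of writing a
point into the graph of its orbit; compare~\cite{jkl}.
\begin{lem}\label{lem:Z}
  There is a separated Borel action of $\aut(F_2)$ on a standard Borel
  space $Z$, all of whose orbits are infinite, and whose orbit
  relation is universal.
\end{lem}
\begin{proof}
  Let $\langle a,b\rangle\cong F_2$ act by the shift on
  $Z_0=\{0,1\}^{F_2}$, and enumerate the coordinates of $z\in Z_0$ as
  $z_0,z_1,\dots$. Let the free group $F$ on $a,b,c,e,t$ act on
  $Z_1=Z_0\times\Z$ as follows, points not mentioned being fixed:
  \begin{itemize}
  \item $a$ and $b$ act by the shift on $Z_0\times\{0\}$;
  \item $t$ maps $(z,k)$ to $(z,k+1)$;
  \item $e$ exchanges $(z,0)$ and $(z,1)$;
  \item $c$ exchanges $(z,2i)$ and $(z,2i+1)$, for all $i\ge0$ with
    $z_i=1$.
  \end{itemize}
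  The orbits are the sets $z^{F_2}\times\Z$, so the orbit relation is
  universal. The point $(z,k)$ is moved by $t^jet^{-j}$ if and only if
  $k+j\in\{0,1\}$, and by $t^{2i-k}ct^{k-2i}$ if and only if $z_i=1$.
  Hence the action is separated.

  Moreover, no point stabilizer lies in a proper finite-index subgroup
  of $F$. Indeed, consider an equivariant map from an orbit onto a
  finite set. The group $\langle e,t\rangle$ induces all finitary
  permutations of each line $\{z\}\times\Z$, so it acts primitively
  there, and the map is constant on that line. Each generator of $F$
  maps some point of the line into the line. The constant value is
  therefore fixed by $F$, and the finite set is a point.

  The quotient $PGL_2(\Z)$ of $\aut(F_2)$ is virtually non-abelian
  free, and has no non-trivial finite normal subgroup. Apply
  Lemma~\ref{lem:code}(2) to it, with $N$ of rank at least $5$, and
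  take the preimage. This gives a finite-index subgroup $K$ of
  $\aut(F_2)$ which is its own normalizer and maps onto $F$. Let $K$
  act on $Z_1$ through $F$, and set $Z=Z_1\times_K\aut(F_2)$. Its
  orbits are infinite, and its orbit relation is universal.

  The stabilizer of $[y,\gamma]\in Z$ is $\stab_K(y)^\gamma$. By the
  second paragraph, the smallest finite-index subgroup of $\aut(F_2)$
  containing it is $K^\gamma$. The stabilizer thus determines the
  coset $K\gamma$. Once a representative $\gamma$ is chosen, it
  determines $\stab_K(y)$ and hence $y$.
\end{proof}

Let $\aut(F_3)$ act on the rational projective plane $\Pi=\mathbb
P^2(\Q)$, through $GL_3(\Z)$. This action is transitive and separated.

\subsection{The groups $H_z$}
For $z\in Z$, let $O_z$ be its orbit. Then $\Lambda$ acts transitively
on $\Omega_z=O_z\times\Pi$. Writing $\fsym$ for the group of finitary
permutations, set
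\[H_z=\fsym(\Omega_z)\rtimes\Lambda.\]
This group is centerless, since $\fsym(\Omega_z)$ and $\Lambda$ are.

Fix $q_0\in\Pi$, and a finite symmetric generating set $S$ of
$\Lambda$ contained in the union of its two factors. Set
$\omega=(z,q_0)$, and for $s\in S$ let $\tau_s$ be the transposition
of $\omega$ and $\omega^s$, or the identity if these points coincide.
The $\Lambda$-conjugates of these transpositions are the edges of a
connected graph on $\Omega_z$, so $S$ and the $\tau_s$ generate $H_z$.
Whether a given word in these generators is trivial depends only on
finitely many conditions $z^\gamma=z$, with $\gamma\in\aut(F_2)$. The
map $z\mapsto H_z$ is therefore Borel.

\begin{prop}\label{prop:inner}
  Let $\theta:H_z\to H_{z'}$ be an isomorphism. Then $O_z=O_{z'}$, and
  $\theta$ is inner.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:Lambda}, $\fsym(\Omega_z)$ is the largest torsion
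  normal subgroup of $H_z$. Hence $\theta$ maps it onto
  $\fsym(\Omega_{z'})$, and induces an automorphism of $\Lambda$.
  Composing with an inner automorphism, we may assume that this is the
  identity. Every isomorphism between finitary symmetric groups of
  infinite sets is induced by a bijection~\cite[\S8.2]{dixon-m}; let
  $\phi:\Omega_z\to\Omega_{z'}$ induce the restriction of $\theta$.

  For $s\in S$, the element $s^\theta$ acts on $\Omega_{z'}$ as
  $\phi^{-1}s\phi$, and it differs from $s$ by a finitary permutation.
  There is thus a finite set $\Sigma\subset\Omega_z$ such that
  \[(y^s)^\phi=(y^\phi)^s\qquad\text{for all }s\in S\text{ and
  }y\in\Omega_z\setminus\Sigma.\]
  Call a row $O_z\times\{q\}$, or a column $\{x\}\times\Pi$,
  \emph{good} if it avoids $\Sigma$. There are infinitely many rows
  and infinitely many columns, and all but finitely many are good.

  On a good row, $\phi$ is injective and $\aut(F_2)$-equivariant, so
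  it preserves stabilizers in $\aut(F_2)$. Since $Z$ is separated,
  $\phi$ has there the form $(x,q)\mapsto(x,q')$, with $q'$
  independent of $x$. In particular $O_z=O_{z'}$. In the same way,
  $\phi$ has the form $(x,q)\mapsto(x',q)$ on a good column, with $x'$
  independent of $q$.

  The intersection of a good row and a good column is therefore fixed
  by $\phi$. It follows that all good rows and columns are fixed
  pointwise. Only finitely many points remain, so
  $\phi\in\fsym(\Omega_z)$.

  After composing with a further inner automorphism, $\theta$ is
  trivial on $\fsym(\Omega_z)$ and on the quotient $\Lambda$. For
  $g\in H_z$, the element $g^{-1}g^\theta$ then lies in the center of
  $\fsym(\Omega_z)$, which is trivial. Hence $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainC}]
  Proposition~\ref{prop:inner}, with $z'=z$, shows that $H_z$ is
  complete. As an unmarked group, $H_z$ depends only on $O_z$, and by
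  the same proposition its isomorphism type determines $O_z$. Thus
  $z\mapsto H_z$ reduces the universal relation of Lemma~\ref{lem:Z}
  to isomorphism of finitely generated complete groups. These groups
  form a Borel set~\cite{thomas:complete}, so their isomorphism
  relation is a countable Borel equivalence relation, and it is
  universal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{adams-s} S.~Adams and R.~Spatzier, \emph{Kazhdan groups,
    cocycles and trees}, Amer. J. Math. \textbf{112} (1990), 271--287.

\bibitem{bartholdi-s} L.~Bartholdi and S.~N.~Sidki, \emph{The
    automorphism tower of groups acting on rooted trees}, Trans. Amer.
  Math. Soc. \textbf{358} (2006), 329--358.

\bibitem{baumslag-t} G.~Baumslag and T.~Taylor, \emph{The centre of
    groups with one defining relator}, Math. Ann. \textbf{175} (1968),
  315--319.

\bibitem{champetier} C.~Champetier, \emph{L'espace des groupes de type
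    fini}, Topology \textbf{39} (2000), 657--680.

\bibitem{dixon-m} J.~D.~Dixon and B.~Mortimer, \emph{Permutation
    groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{djk} R.~Dougherty, S.~Jackson and A.~S.~Kechris, \emph{The
    structure of hyperfinite Borel equivalence relations}, Trans.
  Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{dyer-f} J.~L.~Dyer and E.~Formanek, \emph{The automorphism
    group of a free group is complete}, J. London Math. Soc. (2)
  \textbf{11} (1975), 181--190.

\bibitem{gruenberg} K.~W.~Gruenberg, \emph{Residual properties of
    infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7}
  (1957), 29--62.

\bibitem{hjorth} G.~Hjorth, \emph{A converse to Dye's theorem}, Trans.
  Amer. Math. Soc. \textbf{357} (2005), 3083--3103.

\bibitem{jkl} S.~Jackson, A.~S.~Kechris and A.~Louveau,
  \emph{Countable Borel equivalence relations}, J. Math. Log.
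  \textbf{2} (2002), 1--80.

\bibitem{lavreniuk-n} Y.~Lavreniuk and V.~Nekrashevych, \emph{Rigidity
    of branch groups acting on rooted trees}, Geom. Dedicata
  \textbf{89} (2002), 159--179.

\bibitem{nekrashevych:cantor} V.~Nekrashevych, \emph{A minimal Cantor
    set in the space of $3$-generated groups}, Geom. Dedicata
  \textbf{124} (2007), 153--190.

\bibitem{nekrashevych:genus} V.~Nekrashevych, \emph{An uncountable
    family of $3$-generated groups with isomorphic profinite
    completions}, Internat. J. Algebra Comput. \textbf{24} (2014),
  33--46.

\bibitem{neumann} P.~M.~Neumann, \emph{Some questions of Edjvet and
    Pride about infinite groups}, Illinois J. Math. \textbf{30}
  (1986), 301--316.

\bibitem{nies} A.~Nies, \emph{The complexity of isomorphism between
    countably based profinite groups}, arXiv:1604.00609.

\bibitem{pyber} L.~Pyber, \emph{Groups of intermediate subgroup growth
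    and a problem of Grothendieck}, Duke Math. J. \textbf{121} (2004),
  169--188.

\bibitem{segal} D.~Segal, \emph{The finite images of finitely
    generated groups}, Proc. London Math. Soc. (3) \textbf{82} (2001),
  597--613.

\bibitem{thomas:ji} S.~Thomas, \emph{Topological full groups of
    minimal subshifts and just-infinite groups}, Proceedings of the
  12th Asian Logic Conference, World Scientific, 2013, 298--313.

\bibitem{thomas:complete} S.~Thomas, \emph{Topological full groups of
    minimal subshifts and the classification problem for finitely
    generated complete groups}, Groups Geom. Dyn. \textbf{13} (2019),
  327--347.

\bibitem{thomas-v} S.~Thomas and B.~Veli\v ckovi\'c, \emph{On the
    complexity of the isomorphism relation for finitely generated
    groups}, J. Algebra \textbf{217} (1999), 352--373.
\end{thebibliography}
\end{document}
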